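\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathscr C}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ke}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth CR sections on Levi-flat CR manifolds]{Smooth CR sections and the Kodaira embedding problem on Levi-flat CR manifolds}
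\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact Levi-flat CR manifold of dimension $2n+1$, $n\geq1$, whose normal bundle has a positive curvature direction at each point. This holds whenever $X$ has a positive CR line bundle and no transverse invariant measure. Condition $Y(0)$ fails everywhere on $X$ and no group action is assumed. We prove that the smooth CR sections of every CR vector bundle nevertheless form a finite dimensional space. When $X$ is a hypersurface and $L$ is a holomorphic line bundle, the dimension for $L^k$ is $O(k^{n+1})$. In dimension three, we show that almost every complex structure along the leaves admits no nonconstant smooth CR meromorphic function. As an application, we obtain in every dimension compact real analytic Levi-flat CR manifolds which have projective CR embeddings of class $\cC^\ell$ for all finite $\ell$, while all their smooth CR maps to projective spaces are constant.
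\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a compact CR manifold of dimension $2n+1$ and let $L$ be a CR line bundle over $X$. Morse inequalities were brought to CR geometry by Hsiao and Marinescu~\cite{HM12} in order to count the CR sections of $L^k$ and to embed $X$ into projective space. Hsiao and Zhu~\cite{HZ} proved them by heat kernel asymptotics. In these works the cohomology is made finite dimensional by condition $Y(q)$ on the Levi form. For an arbitrary Levi form, a transversal CR action of $S^1$ or $\R$ is used instead to cut off the high frequencies~\cite{HL16,HZ}. One would like to know what remains of the theory when there is neither a Levi curvature nor a group action.

The extreme case is that of a Levi-flat manifold. Ohsawa and Sibony~\cite{OS00} proved that if $X$ is Levi-flat and $L$ is positive, then for every finite $\ell$ the CR sections of a high power of $L$ give a projective embedding of class $\cC^\ell$. Hsiao and Marinescu~\cite{HM17} obtained this from Szeg\H{o} kernel asymptotics (see Ghys~\cite{G99} for laminations). The power depends on $\ell$, which leaves the problem whether $X$ has a smooth projective CR embedding. Adachi~\cite{A14} found positive CR line bundles no power of which embeds $X$ by smooth sections. His manifolds lie in ruled surfaces, so they are smoothly embedded by other bundles.

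In this paper we study smooth CR sections on Levi-flat manifolds. It turns out that finite dimensionality survives, with the curvature of the normal bundle in place of the Levi form, whereas the existence of sections fails completely.

The notations used below are explained in Section~\ref{sec:prelim}. All CR manifolds are smooth, connected and orientable, and $H^0_b(X,E)$ is the space of \emph{smooth} CR sections of a CR vector bundle $E$. A Levi-flat manifold is foliated by complex manifolds, and the normal bundle $N$ of this foliation is a CR line bundle.

\begin{defin}\label{d-N}
A Levi-flat CR manifold satisfies \emph{condition $(N)$} if $N$ has a Hermitian metric whose curvature along the leaves has at least one positive eigenvalue at every point.
\end{defin}

By a theorem of Deroin and Kleptsyn~\cite{DK07}, condition $(N)$ holds if $X$ is compact, has no transverse invariant measure, and either $n=1$ or $X$ has a positive CR line bundle (see Proposition~\ref{p-DK}). Our first result is a Cartan--Serre theorem.

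\begin{thm}\label{t-finite}
Let $X$ be a compact Levi-flat CR manifold of dimension $2n+1$, $n\geq1$, which satisfies condition $(N)$, and let $E$ be a CR vector bundle over $X$. Then
\[\dim H^0_b(X,E)<+\infty.\]
More precisely, there is an $s_0$ such that for every integer $s\geq s_0$, the operator $\dbar_b$, acting on sections of $E$ as a closed operator in the Sobolev spaces $W^s$, has finite dimensional kernel and closed range. For $E=L^k$, $k\geq1$, one can take $s_0=Ck$ with $C$ independent of $k$.

Moreover, an element of $H^0_b(X,E)$ which vanishes to infinite order at one point is zero.
\end{thm}

For hypersurfaces we recover the order of growth in the weak Morse inequality of~\cite{HM12,HZ}.

\begin{thm}\label{t-morse}
Let $X$ be a compact smooth Levi-flat hypersurface in a complex manifold $M$ of dimension $n+1$, $n\geq1$. Suppose that $X$ satisfies condition $(N)$. There is a neighborhood $\Omega$ of $X$ such that for every holomorphic line bundle $L$ over $M$, all smooth CR sections of $L|_X$ extend holomorphically to $\Omega$. Furthermore, there is a constant $C>0$ independent of $k$ such that
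\begin{equation}\label{e-morse}
\dim H^0_b(X,L^k)\leq Ck^{n+1},\ \ \mbox{for all $k\geq1$}.
\end{equation}
\end{thm}

By~\cite{AF79}, \eqref{e-morse} applies also to an abstract $X$ when $X$ and $L$ are real analytic. The exponent is attained when $M$ is projective and $L$ is ample. Condition $(N)$ cannot be omitted, since the product of a compact complex manifold and $S^1$ has infinitely many independent smooth CR functions. For $n\geq2$ and positive $N$, extension theorems of this kind were obtained by Brinkschulte~\cite{B19} by $L^2$ methods.

We turn to the existence of sections. Let $\dim X=3$. A smooth section $\mu$ of $T^{*0,1}X\otimes T^{1,0}X$ with $|\mu|<1$ defines a new Levi-flat structure with the same leaves, whose CR functions are the solutions of $\dbar_bf=\mu\,\pa_bf$. Fix $r\geq2$ and choose a sequence
\[(\mu_j,A_j)\in\cC^\infty(X,T^{*0,1}X\otimes T^{1,0}X)\oplus\Omega^{0,1}(X,\End\C^r),\ \ j\in\N,\]
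whose linear span is dense in the $\cC^\infty$ topology and which satisfies
\begin{equation}\label{e-sum}
\sum_j\sup_X|\mu_j|<1,\qquad\sum_j\bigl(\|\mu_j\|_{\cC^\ell}+\|A_j\|_{\cC^\ell}\bigr)<+\infty\ \ \mbox{for every $\ell$}.
\end{equation}
Let $\mathcal T=\{\tau\in\C^{\N}\mid|\tau_j|\leq1\}$, endowed with the product of the normalized Lebesgue measures. For $\tau\in\mathcal T$, put $\mu_\tau=\sum\tau_j\mu_j$ and $A_\tau=\sum\tau_jA_j$. Let $X_\tau$ be the Levi-flat manifold defined by $\mu_\tau$, and let $E_\tau$ be the trivial bundle of rank $r$ over $X_\tau$ with the CR structure $\dbar_b-\mu_\tau\pa_b+A_\tau$. Our second main result describes the typical member of this family.

\begin{thm}\label{t-generic}
Let $X$ be a compact Levi-flat CR manifold of dimension three without transverse invariant measure. For almost every $\tau\in\mathcal T$, the following hold for all CR line bundles $L$ over $X_\tau$ at once:
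\begin{gather}
\dim H^0_b(X_\tau,L)\leq1,\label{e-gen1}\\
H^0_b(X_\tau,S^mE_\tau\otimes L)=0,\ \ \mbox{for every $m\geq1$}.\label{e-gen2}
\end{gather}
\end{thm}

The bound in \eqref{e-gen1} is optimal, because every closed transversal is the zero set of a smooth CR section of a line bundle. From Theorem~\ref{t-generic} we deduce that the smooth Kodaira embedding theorem fails in every dimension, in the strongest possible way.

\begin{thm}\label{t-kodaira}
For every $n\geq1$, there is a compact real analytic Levi-flat CR manifold $Y$ of dimension $2n+1$ which has a positive CR line bundle and satisfies
\[\dim H^0_b(Y,L)\leq1,\ \ \mbox{for every CR line bundle $L$ over $Y$}.\]
Thus $Y$ has a projective CR embedding of class $\cC^\ell$ for every finite $\ell$, but every smooth CR map from $Y$ to a projective space is constant.
\end{thm}

Let us state what is not obtained here. The constant in \eqref{e-morse} is not identified with a curvature integral. For an abstract $X$ which is only smooth, we prove finiteness but not \eqref{e-morse}. We also treat only degree zero. In dimension three this is unavoidable, since Lemma~\ref{l-coker} shows that $H^1_b$ is infinite dimensional.

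The proof of Theorem~\ref{t-finite} rests on the fact that the $s$-th transversal derivative of a CR section is, up to lower order terms, a CR section twisted by $N^{-s}$. The role of this twist in Sobolev estimates is familiar from the work of Boas and Straube~\cite{BS93}. The proof of Theorem~\ref{t-morse} follows the pattern of the formal principle for positive normal bundles (see~\cite{H81}) and ends with the argument of Siegel and Andreotti~\cite{An63}. Theorem~\ref{t-generic} is a Levi-flat counterpart of the generic non-embeddability of strongly pseudoconvex three-manifolds~\cite{BE90}. Its difficulty is that $L$ ranges over an infinite dimensional family. We remove the dependence on $L$ by considering the exterior product of two solutions.

The rest of the paper has four sections. Section~\ref{sec:prelim} fixes the notations and relates condition $(N)$ to invariant measures. Theorem~\ref{t-finite} is proved in Section~\ref{sec:estimate} and Theorem~\ref{t-morse} in Section~\ref{sec:morse}. Section~\ref{sec:deform} contains the proofs of Theorem~\ref{t-generic} and Theorem~\ref{t-kodaira}. The letters $C$ and $c$ stand for positive constants which may change from line to line.

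\section{Preliminary}\label{sec:prelim}

\subsection{Set up}

A CR manifold $(X,T^{1,0}X)$ of dimension $2n+1$ is Levi-flat if $T^{1,0}X\oplus T^{0,1}X$ is involutive. By Nirenberg's complex Frobenius theorem~\cite{N57}, $X$ is then covered by \emph{foliated charts} $(z,t)\in\C^n\times\R$ in which $T^{1,0}X$ is spanned by $\frac{\pa}{\pa z_1},\ldots,\frac{\pa}{\pa z_n}$. We take their images to be products of a polydisc and an interval. The changes of charts have the form $z'=f(z,t)$, $t'=h(t)$, with $f$ holomorphic in $z$. The sets $\{t={\rm const}\}$ are the \emph{plaques}, and they glue to the \emph{leaves}. A smooth function is CR if it is holomorphic in $z$.

A CR vector bundle $E$ is a smooth complex vector bundle with CR transition functions. It carries the operator $\dbar_b:\cC^\infty(X,E)\to\Omega^{0,1}(X,E)$. A Hermitian metric on $E$ determines the Chern connection $\nabla=\nabla'+\dbar_b$ along the leaves, whose curvature is denoted by $R^E$. If $E$ is a line bundle with a local CR frame $e$ and $|e|^2=e^{-\phi}$, then $R^E=\pa_b\dbar_b\phi$. The line bundle is positive if $R^E$ is positive definite for some metric.

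The normal bundle is $N=\C TX/(T^{1,0}X\oplus T^{0,1}X)$. It is a CR line bundle with local CR frames $\frac{\pa}{\pa t}$, and its transition functions are constant on the plaques. Given a metric $h^N$, we write
\begin{equation}\label{e-psi}
\Bigl|\frac{\pa}{\pa t}\Bigr|^2_{h^N}=e^{-\psi},\qquad R^N=\pa_b\dbar_b\psi.
\end{equation}

Let $X$ be compact and let $s\geq0$ be an integer. We denote by $\|\cdot\|_s$ the norm of the usual Sobolev space $W^s(X,E)$ and put $\|\cdot\|=\|\cdot\|_0$. Set
\[\cA^s(E)=\{u\in W^s(X,E)\mid\nabla u\in W^s\},\qquad\|u\|_{\cA^s}=\|u\|_s+\|\nabla u\|_s.\]
Here $\nabla$ differentiates only along the leaves. Up to equivalence of norms, $\cA^s(E)$ depends only on the foliation and the smooth bundle $E$. Convolution in foliated charts shows that smooth sections are dense in it. Since the symbols of $\frac{\pa}{\pa z_j}$ and $\frac{\pa}{\pa\ol z_j}$ have the same modulus, a partition of unity and Plancherel's formula give $\cA^s(E)=\{u\in W^s\mid\dbar_bu\in W^s\}$ and
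\begin{equation}\label{e-elliptic}
\|u\|_{\cA^s}\leq C\bigl(\|\dbar_bu\|_s+\|u\|_s\bigr).
\end{equation}

\subsection{Invariant measures}

Let $\Delta$ be the Laplace--Beltrami operator of a smooth Riemannian metric along the leaves. A probability measure $m$ on $X$ is \emph{harmonic} if $\int\Delta f\,dm=0$ for all smooth $f$. With $\psi$ as in \eqref{e-psi}, the function $\Delta\psi$ is globally defined. The Lyapunov exponent of an ergodic harmonic measure $m$ is $-\frac12\int\Delta\psi\,dm$ (see~\cite{C03}). We need the following result~\cite[Theorem 1.1 and Theorem B]{DK07}.

\begin{thm}[Deroin--Kleptsyn]\label{t-DK}
Suppose that a smooth foliation of codimension one on a compact manifold has no transverse invariant measure. Then every harmonic measure is a convex combination of finitely many ergodic ones, all of which have negative Lyapunov exponent.
\end{thm}

The next consequence is known for $n=1$ (see~\cite{DK07,Ca17}), and the argument is the same in general.

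\begin{prop}\label{p-DK}
Let $X$ be a compact Levi-flat CR manifold without transverse invariant measure. If $n=1$, or if $X$ has a positive CR line bundle, then $X$ satisfies condition $(N)$.
\end{prop}

\begin{proof}
In both cases there is a smooth metric along the leaves which is K\"ahler on each leaf. For this metric, $\Delta$ is a positive multiple of $\Tr\pa_b\dbar_b$. It suffices to find a smooth real function $f$ with $\Delta(\psi+f)>0$. If there is none, the Hahn--Banach theorem separates the affine space of the functions $\Delta(\psi+f)$ from the open cone of positive continuous functions. This gives a harmonic measure $m$ with $\int\Delta\psi\,dm\leq0$, contrary to Theorem~\ref{t-DK}.
\end{proof}

\begin{exa}\label{ex-circle}
Let $\mathbb D$ be the unit disc and let $G$ be a cocompact torsion free Fuchsian group. Then $X=(\mathbb D\times S^1)/G$ is a compact real analytic Levi-flat CR manifold. The Poisson kernel defines a $G$-invariant metric $|\frac{\pa}{\pa t}|=(1-|z|^2)|e^{it}-z|^{-2}$ on $N$, and $R^N=2(1-|z|^2)^{-2}dz\wedge d\ol z$ is positive. There is no transverse invariant measure, because $G$ preserves no probability measure on $S^1$.
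\end{exa}

\section{The estimate in Sobolev spaces}\label{sec:estimate}

In this section $X$ is compact and satisfies condition $(N)$ with the metric $h^N$. At each point there is a Hermitian metric on $T^{*1,0}X$ for which the trace of $R^N$ is positive. This condition is open and convex in the metric. By a partition of unity, we may therefore fix a Hermitian metric on $T^{1,0}X$ such that
\begin{equation}\label{e-trace}
\Tr R^N\geq c_0>0\ \ \mbox{on $X$}.
\end{equation}
We also fix a volume form on $X$ and a Hermitian CR vector bundle $E$.

\subsection{Transversal derivatives}

\begin{lem}\label{l-bochner}
There is an $s_0\geq1$ such that for every integer $s\geq s_0$,
\[\|v\|\leq\|\dbar_bv\|,\ \ \mbox{for every $v\in\cC^\infty(X,E\otimes N^{-s})$}.\]
One can take $s_0=C(1+\sup_X|R^E|)$ with $C$ independent of $E$.
\end{lem}

\begin{proof}
Put $F=E\otimes N^{-s}$ and let $Z_1,\ldots,Z_n$ be a local orthonormal frame of $T^{1,0}X$. The vector field
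\[\xi=\sum_j\langle\nabla_{\ol Z_j}v\mid v\rangle Z_j-\sum_j\langle\nabla_{Z_j}v\mid v\rangle\ol Z_j\]
is globally defined. Since $X$ is Levi-flat, $[Z_j,\ol Z_j]$ is tangent to the leaves. Hence
\[{\rm div\,}\xi=|\dbar_bv|^2-|\nabla'v|^2+\langle(\Tr R^F)v\mid v\rangle+O\bigl(|v|(|\nabla'v|+|\dbar_bv|)\bigr),\]
where the last term has a constant $C_0$ independent of $F$. We integrate and use $R^F=R^E-sR^N$ and \eqref{e-trace}. With $C_E=\sup_X|\Tr R^E|$, this gives
\[\|\nabla'v\|^2+(c_0s-C_E)\|v\|^2\leq\|\dbar_bv\|^2+C_0\|v\|\bigl(\|\nabla'v\|+\|\dbar_bv\|\bigr).\]
Thus $(c_0s-C_E-\frac12C_0^2)\|v\|^2\leq2\|\dbar_bv\|^2$, and the lemma follows.
\end{proof}

\begin{prop}\label{p-estimate}
For every integer $s\geq s_0$, there is a constant $C_s>0$ such that
\begin{equation}\label{e-estimate}
\|u\|_{\cA^s}\leq C_s\bigl(\|\dbar_bu\|_s+\|u\|_{s-1}\bigr),\ \ \mbox{for every $u\in\cA^s(E)$}.
\end{equation}
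\end{prop}

\begin{proof}
We may assume that $u$ is smooth. Take a finite partition of unity $\{\chi_a\}$ subordinate to foliated charts $(z_a,t_a)$ over which $E$ is CR trivial, and put
\[D_su=\sum_a\chi_a\frac{\pa^su}{\pa t_a^s}\otimes(dt_a)^{\otimes s}\in\cC^\infty(X,E\otimes N^{-s}).\]
Let $(z,t)$ be any foliated chart with a CR trivialization of $E$. The vector field $\frac{\pa}{\pa t_a}-\frac{dt}{dt_a}\frac{\pa}{\pa t}$ is tangent to the leaves. Therefore, in the CR frame $(dt)^{\otimes s}$,
\begin{equation}\label{e-Ds}
D_su=\frac{\pa^su}{\pa t^s}+Bu,
\end{equation}
where $B$ is a differential operator of order at most $s$ in which the coefficient of $\frac{\pa^s}{\pa t^s}$ is zero. Each term of $B$ has order at most $s-1$ or contains a derivative along the leaves. So the local $L^2$ norm of $Bu$ is bounded by $C\|u\|_{\cA^{s-1}}$, and
\begin{equation}\label{e-Ds1}
\|u\|_s\leq C\bigl(\|D_su\|+\|u\|_{\cA^{s-1}}\bigr).
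\end{equation}
By \eqref{e-Ds},
\[\frac{\pa}{\pa\ol z_j}D_su=\Bigl(\frac{\pa^s}{\pa t^s}+B\Bigr)\frac{\pa u}{\pa\ol z_j}+\Bigl[\frac{\pa}{\pa\ol z_j},B\Bigr]u.\]
The commutator arises by differentiating the coefficients of $B$, so it is of the same type as $B$. Hence
\begin{equation}\label{e-Ds2}
\|\dbar_bD_su\|\leq C\bigl(\|\dbar_bu\|_s+\|u\|_{\cA^{s-1}}\bigr).
\end{equation}
Applying Lemma~\ref{l-bochner} to $v=D_su$ and using \eqref{e-Ds1} and \eqref{e-Ds2}, we get
\[\|u\|_s\leq C\bigl(\|\dbar_bu\|_s+\|u\|_{\cA^{s-1}}\bigr).\]
Now \eqref{e-estimate} follows from \eqref{e-elliptic}, used once for $s$ and once for $s-1$.
\end{proof}

\subsection{Unique continuation}

\begin{prop}\label{p-unique}
If $u\in H^0_b(X,E)$ vanishes to infinite order at one point, then $u=0$.
\end{prop}

\begin{proof}
Let $K\neq\emptyset$ be the closed set on which $u$ vanishes to infinite order. In a foliated chart all the functions $\frac{\pa^ju}{\pa t^j}$ are holomorphic in $z$, so $K$ is a union of leaves. Assume that $u\neq0$. Choose a Riemannian metric on $X$ which induces $h^N$, and put $\delta=\dist(\cdot,K)$. For each $j\in\N$, the function $|u|\delta^{-j}$ tends to zero at $K$. It therefore attains a positive maximum at some point $x_j\notin K$. We claim that there is a $\delta_0>0$ with $\delta(x_j)\geq\delta_0$ for all large $j$.

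Fix finitely many foliated charts, together with relatively compact open subsets of them which still cover $X$. If $\delta(x_j)$ is small, then $x_j$ and a nearest point $p\in K$ lie well inside one of these charts. The plaque $\{t=t_0\}$ through $p$ is contained in $K$. The signed distance to this plaque is a smooth function of $(z,t,t_0)$ for $|t-t_0|$ small. It can be written as
\[(t-t_0)e^{-\frac12\tilde\psi(z,t,t_0)},\qquad\tilde\psi\ \mbox{smooth},\quad\tilde\psi(z,t_0,t_0)=\psi(z,t_0).\]
Its absolute value is at least $\delta$, with equality at $x_j$. Since $t-t_0$ is constant on the plaque through $x_j$, the restriction of $\log|u|^2+j\tilde\psi$ to that plaque has a local maximum at $x_j$. Where $u\neq0$, the eigenvalues of $\pa_b\dbar_b\log|u|^2$ are bounded below by a constant depending only on $R^E$. If $\delta(x_j)$ is less than a suitable $\delta_0$, then $\pa_b\dbar_b\tilde\psi$ has an eigenvalue at least $c>0$ by condition $(N)$. For large $j$ this excludes a local maximum, and the claim follows.

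We conclude that $|u|\leq(\delta/\delta_0)^j\sup_X|u|$ for all large $j$. Hence $u=0$ on $\{\delta<\delta_0\}$, so $K$ is open and $K=X$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-finite}]
By Rellich's lemma, the inclusion $\cA^s(E)\subset W^{s-1}(X,E)$ is compact. So \eqref{e-estimate} implies that $\dbar_b:\cA^s(E)\to W^s(X,T^{*0,1}X\otimes E)$ has finite dimensional kernel and closed range. The kernel contains $H^0_b(X,E)$. The value of $s_0$ for $L^k$ comes from Lemma~\ref{l-bochner}, and the last assertion is Proposition~\ref{p-unique}.
\end{proof}

\section{The weak Morse inequality on Levi-flat hypersurfaces}\label{sec:morse}

In this section $X\subset M$ and $L$ are as in Theorem~\ref{t-morse}. We fix Hermitian metrics on $M$ and $L$, and write $B(x,r)$ for the metric balls in $M$.

\subsection{Taylor series of CR sections}

Let $\zeta=(\zeta_1,\ldots,\zeta_{n+1})$ be local holomorphic coordinates on $M$. The restrictions of $d\zeta_1,\ldots,d\zeta_{n+1}$ to $X$ form a frame of the annihilator of $T^{0,1}X$. So for a smooth CR function $u$ there are unique functions $\pa_lu$ on $X$ with
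\begin{equation}\label{e-du}
du=\sum_l(\pa_lu)\,d\zeta_l.
\end{equation}
The identity $d(du)=0$ shows that the $\pa_lu$ are CR and that $\pa_l\pa_mu=\pa_m\pa_lu$. Thus $u$ has at each $x\in X$ a formal Taylor series
\[\hat u_x=\sum_\gamma\frac{\pa^\gamma u(x)}{\gamma!}(\zeta-\zeta(x))^\gamma.\]
The chain rule and the Leibniz rule follow from \eqref{e-du}. Hence $\hat u_x$ is compatible with holomorphic changes of coordinates and of frames.

The projection $\C TX\to T^{1,0}M$ identifies $N$ with $T^{1,0}M|_X/T^{1,0}X$. This identification is holomorphic on the leaves, because $\frac{\pa\zeta}{\pa t}$ is holomorphic in $z$ in any foliated chart. In the rest of this section, $|z|$ is the maximum norm on $\C^n$ and $z=(z_1,z'')$. There are constants $r_0,c>0$ such that each $x\in X$ is the center of a holomorphic chart $(z,w)\in\C^n\times\C$ of $M$, defined for $|z|,|w|\leq r_0$, with the following properties.
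\begin{itemize}
\item[(a)] The set $\{w=0\}$ is contained in the leaf through $x$.
\item[(b)] The charts and their inverses are bounded in $\cC^2$, uniformly in $x$.
\item[(c)] On $\{w=0\}$ we have $|\frac{\pa}{\pa w}|^2_{h^N}=e^{-\psi_x(z)}$, where the $\psi_x$ are uniformly bounded in $\cC^3$, $\psi_x(0)=0$ and $\psi_x(z_1,0)\geq c|z_1|^2$.
\end{itemize}
Indeed, in finitely many coordinate balls the plaques are graphs $\zeta_{n+1}=h(\zeta_1,\ldots,\zeta_n)$ of uniformly bounded holomorphic functions. Translate and rotate $(\zeta_1,\ldots,\zeta_n)$ to obtain coordinates $z$ for which $R^N(\frac{\pa}{\pa z_1},\frac{\pa}{\pa\ol z_1})\geq2c$ at $x$. Then put $w=(\zeta_{n+1}-h)e^{q(z)}$, where the quadratic polynomial $q$ removes the pluriharmonic part of the $2$-jet of the weight at $0$. Finally shrink $r_0$. No continuity in $x$ is needed.

Since $L$ is trivial over coordinate balls, we can choose holomorphic frames $e_x$ of $L$ on these charts with $|\log|e_x||\leq C$. Let $u\in H^0_b(X,L^k)$, $k\geq1$, and write $u=u^xe_x^k$. The functions
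\[u^x_j(z)=\frac1{j!}(\pa_w^ju^x)(z,0),\ \ j=0,1,2,\ldots,\]
are holomorphic in $z$. The Taylor series of $u^x$ at any point of $\{w=0\}$ is that of the formal sum $\sum_ju^x_j(z)w^j$.

\begin{lem}\label{l-recursion}
There are constants $\eps,\rho>0$ and $0<\kappa<1$, independent of $L$, and a constant $C_1\geq1$, independent of $k$ and $u$, such that the numbers
\[b_j=\rho^j\sup_{x\in X}\sup_{|z|\leq\eps}|u^x_j(z)|,\qquad b'_j=\rho^j\sup_{x\in X}\sup_{|z|\leq2\eps}|u^x_j(z)|\]
satisfy
\begin{equation}\label{e-recursion}
b'_j\leq C_1^k\sum_{i=0}^j\kappa^ib_i,\ \ \mbox{for every $j\geq0$}.
\end{equation}
Consequently, $\sup_jb'_j<+\infty$.
\end{lem}

\begin{proof}
Each $b'_j$ is finite because $u$ is smooth. Put $r_1=r_0/2$ and
\[\Sigma=\{z\in\C^n\mid|z_1|=r_1,\ |z''|\leq2\eps\}.\]
By (c), we can choose $\eps\leq r_1/2$ and $\kappa<1$ such that $e^{-\psi_x/2}\leq\kappa^2$ on $\Sigma$ for all $x$.

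Fix $x\in X$ and $z^0\in\Sigma$, and let $y\in X$ be the point $(z^0,0)$ of the chart at $x$. For small $|w|$, the point $(z^0,w)$ has coordinates $(f(w),wg(w))$ in the chart at $y$, where $f$ and $g$ are holomorphic and $f(0)=0$. Comparing the lengths of the two normal vectors at $y$, we find $|g(0)|=e^{-\psi_x(z^0)/2}\leq\kappa^2$. By (b), there is a $\rho>0$, independent of $x$ and $z^0$, such that
\[|f(w)|\leq\eps,\quad|g(w)|\leq\kappa,\ \ \mbox{for $|w|\leq\rho$}.\]
On this disc, write $e_y=\lambda(w)e_x$, so that $|\lambda|\leq C_1$. We have the identity of formal power series
\[\sum_ju^x_j(z^0)w^j=\sum_i\lambda(w)^k\,u^y_i(f(w))\,g(w)^iw^i.\]
The $i$-th term on the right is holomorphic and bounded by $C_1^k\kappa^ib_i$ for $|w|\leq\rho$. Only the terms with $i\leq j$ contribute to the coefficient of $w^j$. By Cauchy's inequality, $\rho^j|u^x_j(z^0)|$ is bounded by the right side of \eqref{e-recursion}. The maximum principle in $z_1$ carries this bound from $\Sigma$ to $\{|z|\leq2\eps\}$, which proves \eqref{e-recursion}.

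Choose $j_0$ with $C_1^k\sum_{i>j_0}\kappa^i\leq\frac12$. Since $b_i\leq b'_i$, \eqref{e-recursion} gives for every $J$,
\[\max_{j\leq J}b'_j\leq C_1^k\sum_{i\leq j_0}\kappa^ib_i+\frac12\max_{j\leq J}b'_j.\]
So the sequence $b'_j$ is bounded.
\end{proof}

\subsection{Extension and growth of sections}

\begin{proof}[Proof of Theorem~\ref{t-morse}]
Fix $\kappa<\kappa_1<\kappa_2<1$ and let $D=\{|z|\leq2\eps,\ |w|\leq\kappa_2\rho\}$. By Lemma~\ref{l-recursion}, the series $U_x=\sum_ju^x_j(z)w^j$ converges uniformly on $D$ and
\begin{equation}\label{e-Ux}
\sup_D|U_x|\leq(1-\kappa_2)^{-1}\sup_jb'_j.
\end{equation}
The holomorphic section $U_xe_x^k$ has Taylor series $\hat u_x$ at $x$. We first check that it agrees with $u$ on $X$ near $x$.

We work in one of finitely many coordinate balls, with a fixed frame of $L$. From \eqref{e-Ux} and Cauchy's inequalities, $|\pa^\gamma u|\leq C_u\gamma!R^{-|\gamma|}$ on $X$, where $R>0$ is independent of $L$, $k$ and $u$. Join nearby points $x,y\in X$ by a curve in $X$ of length at most $C|x-y|$. Integrating \eqref{e-du} along this curve, we get Taylor's formula
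\[u(y)-\sum_{|\gamma|\leq m}\frac{\pa^\gamma u(x)}{\gamma!}(y-x)^\gamma=\int_x^y\sum_{|\gamma|=m}\sum_l\frac{\pa_l\pa^\gamma u(\zeta)}{\gamma!}(y-\zeta)^\gamma d\zeta_l.\]
The right side tends to zero as $m\to\infty$ if $|x-y|\leq cR$. So there is an $r_2>0$, independent of $L$, $k$, $u$ and $x$, such that $B(x,3r_2)$ lies in the set $D$ of the chart at $x$, and $U_xe_x^k=u$ on $X\cap B(x,3r_2)$.

If $B(x,r_2)$ meets $B(y,r_2)$, then $B(y,r_2)\subset B(x,3r_2)$. The sections $U_xe_x^k$ and $U_ye_y^k$ have the same Taylor series at $y$, so they agree on $B(y,r_2)$. Hence they glue to a holomorphic extension of $u$ to $\Omega=\{\dist(\cdot,X)<r_2\}$, which we denote again by $u$.

For $0<\theta\leq1$, put $m(\theta)=\sup_x\sup_{\theta D}|U_x|$, and let $\theta_1=\max(\frac12,\kappa_1/\kappa_2)<1$. Cauchy's inequality gives $b_i\leq\kappa_1^{-i}m(\theta_1)$. From \eqref{e-recursion} and \eqref{e-Ux}, we deduce that $m(1)\leq C^km(\theta_1)$. By Hadamard's three circles theorem, $\log m(\theta)$ is convex in $\log\theta$. So for each fixed $\theta_0>0$ we have $m(1)\leq C^km(\theta_0)$, with a larger $C$. Take $\theta_0$ so small that $\theta_0D\subset B(x,r_2/2)$ in the chart at every $x$. With $\Omega'=\{\dist(\cdot,X)\leq r_2/2\}$, we obtain
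\begin{equation}\label{e-doubling}
\sup_\Omega|u|\leq C^k\sup_{\Omega'}|u|,\ \ \mbox{for every $u\in H^0_b(X,L^k)$}.
\end{equation}

We may assume that $\Omega'$ is compact. Cover it by finitely many coordinate balls whose doubles are relatively compact in $\Omega$. If $u$ vanishes to order $p$ at their centers, the Schwarz lemma gives $\sup_{\Omega'}|u|\leq2^{-p}C^k\sup_\Omega|u|$. By \eqref{e-doubling}, this forces $u=0$ once $p\geq C'k$. Thus $u$ is determined by $O(k^{n+1})$ Taylor coefficients, and \eqref{e-morse} follows.
\end{proof}

\section{With deformed CR structures}\label{sec:deform}

\subsection{The cokernel in dimension three}

In this subsection $X$ is compact, has dimension three and satisfies condition $(N)$. No leaf is compact, since the restriction of $N$ to a leaf is both flat and positive.

\begin{lem}\label{l-wronskian}
Let $L$ be a CR line bundle and let $\sigma_0,\sigma_1\in H^0_b(X,L)$ be linearly independent. Write $\sigma_i=f_ie$ in local CR frames $e$. Then the Wronskian $f_0\frac{\pa f_1}{\pa z}-f_1\frac{\pa f_0}{\pa z}$ is nonzero at some point.
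\end{lem}

\begin{proof}
Otherwise a nontrivial linear combination $u$ of $\sigma_0$ and $\sigma_1$ vanishes on a given leaf. This leaf is not compact, so in some chart it contains distinct plaques $\{t=t_j\}$ with $t_j\to t_\infty$. Then $u$ vanishes to infinite order on $\{t=t_\infty\}$, and $u=0$ by Proposition~\ref{p-unique}.
\end{proof}

\begin{lem}\label{l-coker}
Let $F$ be a CR vector bundle over $X$, and let $e$ be a smooth CR section of $F$ on a neighborhood $O$ of a point $p$, with $e(p)\neq0$. For all large $s$, the forms $\beta\otimes e$, $\beta\in\Omega^{0,1}_c(O)$, span an infinite dimensional subspace of
\[W^s(X,T^{*0,1}X\otimes F)\big/\dbar_b\cA^s(F).\]
\end{lem}

\begin{proof}
In a compact manifold, a noncompact leaf of codimension one meets an embedded closed transversal (see~\cite{CC00}). Moving it by an isotopy along the leaves, we get such a transversal $\Gamma$ through $p$. In a foliated chart, $\Gamma$ is a graph $z=\gamma(t)$, so it is defined by the CR function $z-\gamma(t)$. The quotient of two such defining functions is holomorphic and nowhere zero on the plaques, and it is smooth by Cauchy's formula. These quotients define a CR line bundle $[\Gamma]$, whose sections we regard as functions with a simple pole on $\Gamma$.

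Take a foliated chart in $O$, centered at $p$, in which $\Gamma=\{z=0\}$ and $e\neq0$. Let $\chi(z)$ be a cut-off function equal to $1$ near $0$. For a test function $g(t)$, put
\[\beta_g=g(t)z^{-1}\dbar_b\chi\in\Omega^{0,1}_c(O).\]
Let $s\geq2$ be so large that Theorem~\ref{t-finite} applies to $F\otimes[\Gamma]$. Sections of class $W^s$ are then continuous. Suppose that $\beta_g\otimes e=\dbar_bv$ with $v\in\cA^s(F)$. Then $u=g\chi z^{-1}e-v$ is a CR section of $F\otimes[\Gamma]$ of class $W^s$, and $(zu)|_{z=0}=ge$. Since these sections form a finite dimensional space, so do the functions $g$ with this property. The lemma follows.
\end{proof}

\subsection{Generic CR structures}

We now use the notations of Theorem~\ref{t-generic}. The bundle $T^{0,1}X_\tau$ consists of the vectors $\ol Z-\mu_\tau(\ol Z)$, $\ol Z\in T^{0,1}X$, and we identify it with $T^{0,1}X$ in this way. The foliation does not depend on $\tau$, so every $X_\tau$ satisfies condition $(N)$ by Proposition~\ref{p-DK}.

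In dimension three, every connection along $T^{0,1}X_\tau$ on a smooth vector bundle makes it a CR vector bundle. Indeed, a local CR frame is an invertible solution of a matrix equation $\frac{\pa G}{\pa\ol z}=BG$. It is obtained by solving $G=I+\mathcal C(\chi BG)$ with a Neumann series, where $\mathcal C$ is the Cauchy transform in $z$ and $\chi$ is a cut-off function on a small disc. The solution is smooth in $(z,t)$.

\begin{proof}[Proof of Theorem~\ref{t-generic}]
Fix a smooth complex line bundle $L$ over $X$ with a connection. In this proof, $\nabla'$ and $\nabla''$ are its components along $T^{1,0}X$ and $T^{0,1}X$. Let $V$ be one of the following representations of the Lie algebra $\End\C^r$:
\begin{itemize}
\item[(i)] $V=\C^2$ with the zero action;
\item[(ii)] $V=S^m\C^r$ with $m\geq1$.
\end{itemize}
We call $\sigma\in\cC^\infty(X,V\otimes L)$ \emph{essential} if its two components are linearly independent in case (i), and if $\sigma\neq0$ in case (ii). For $\tau\in\mathcal T$ and $a\in\Omega^{0,1}(X)$, consider on $V\otimes L$ the operator
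\[P_{\tau,a}=\nabla''-\mu_\tau\nabla'+A_\tau+a.\]
As $a$ varies, $\nabla''-\mu_\tau\nabla'+a$ runs through all CR structures on $L$ over $X_\tau$. Put
\[\mathcal S=\{(\tau,a,\sigma)\mid P_{\tau,a}\sigma=0,\ \sigma\ \mbox{is essential}\}.\]
This is a locally closed subset of the Polish space $\mathcal T\times\Omega^{0,1}(X)\times\cC^\infty(X,V\otimes L)$. There are only countably many $V$, and countably many $L$ up to smooth isomorphism. So it suffices to show that the projection of $\mathcal S$ to $\mathcal T$ has measure zero. Since $\mathcal S$ is second countable, we need only prove this for a neighborhood of a given point $(\tau^0,a^0,\sigma^0)\in\mathcal S$.

\smallskip
\noindent\emph{Step 1. An equation for pairs of solutions.} Let $F=\Lambda^2V\otimes L^2$. For two points $(\tau,a,\sigma)$ and $(\tilde\tau,\tilde a,\tilde\sigma)$ of $\mathcal S$, put
\[Q=\nabla''-\mu_\tau\nabla'+A_\tau+a+\tilde a\ \ \mbox{on $F$},\qquad\Phi_j=\sigma\wedge(A_j-\mu_j\nabla')\tilde\sigma\in\Omega^{0,1}(X,F).\]
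The Leibniz rule and the equations $P_{\tau,a}\sigma=P_{\tilde\tau,\tilde a}\tilde\sigma=0$ give
\begin{equation}\label{e-pair}
Q(\sigma\wedge\tilde\sigma)=\sigma\wedge(P_{\tau,\tilde a}-P_{\tilde\tau,\tilde a})\tilde\sigma=\sum_j(\tau_j-\tilde\tau_j)\Phi_j.
\end{equation}
We write $Q^0$ and $\Phi^0_j$ when both points equal $(\tau^0,a^0,\sigma^0)$. Then $Q^0$ is the operator $\dbar_b$ of a CR structure on $F$ over $X_{\tau^0}$.

\smallskip
\noindent\emph{Step 2. The forms $\Phi^0_j$ modulo the range of $Q^0$.} Consider the continuous linear map
\[\Phi^0(\mu,A)=\sigma^0\wedge(A-\mu\nabla')\sigma^0.\]
We claim that its image contains all forms $\beta\otimes e$, $\beta\in\Omega^{0,1}_c(O)$, for some nonempty open set $O$ and some nowhere vanishing CR section $e$ of $F$ on $O\subset X_{\tau^0}$.

In case (i), let $(z,t)$ be a foliated chart of $X_{\tau^0}$, and let $f_0,f_1$ be the components of $\sigma^0$ in a CR frame of $L$. For a local frame $Z$ of $T^{1,0}X$, the coefficient of $\sigma^0\wedge\nabla_Z\sigma^0$ is
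\[(Zz)\Bigl(f_0\frac{\pa f_1}{\pa z}-f_1\frac{\pa f_0}{\pa z}\Bigr).\]
We have $Zz\neq0$ because $Z\notin T^{0,1}X_{\tau^0}$. By Lemma~\ref{l-wronskian}, the coefficient is nonzero on some small open set $O$. Since $F$ has rank one, the forms $\Phi^0(\mu,0)$ include all forms with compact support in $O$.

In case (ii), take $p$ with $\sigma^0(p)\neq0$. The representation $V$ is irreducible and has dimension at least two. So there is a local section $B$ of $\End E_{\tau^0}$, constant in a CR frame, such that $e=\sigma^0\wedge B\sigma^0$ is nonzero at $p$. The section $e$ is CR and $\Phi^0(0,\beta\otimes B)=\beta\otimes e$. The claim follows.

Fix $s\geq2$ so large that Theorem~\ref{t-finite} and Lemma~\ref{l-coker} apply to $F$ and $e$. Then $W^s/Q^0\cA^s(F)$ is a Banach space in which the image of $\Phi^0$ is infinite dimensional. The pairs $(\mu_j,A_j)$ have dense span and finite dimensional subspaces are closed. Hence the classes of the $\Phi^0_j$ also span an infinite dimensional space.

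\smallskip
\noindent\emph{Step 3. A Lipschitz estimate.} The kernel of $Q^0$ in $\cA^s(F)$ is a finite dimensional space of continuous sections. Choose $p_1,\ldots,p_d\in X$ such that no nonzero element of it vanishes at all these points. By Step 2, there is a set $I\subset\N$ with $d\dim V+1$ elements such that the $\Phi^0_j$, $j\in I$, are linearly independent modulo $Q^0\cA^s(F)$. Consider the operator
\begin{equation}\label{e-operator}
\begin{split}
\cA^s(F)\oplus\C^I&\to W^s(X,T^{*0,1}X\otimes F)\oplus F_{p_1}\oplus\cdots\oplus F_{p_d},\\
(v,\theta)&\mapsto\Bigl(Qv-\sum_{j\in I}\theta_j\Phi_j,\ v(p_1),\ldots,v(p_d)\Bigr).
\end{split}
\end{equation}
For $Q=Q^0$ and $\Phi_j=\Phi^0_j$, it is injective by our choices. It has closed range, because $Q^0$ has closed range and finite dimensional kernel, and the other summands are finite dimensional. So it is bounded from below.

The operator $Q-Q^0$ involves only first derivatives along the leaves. Hence \eqref{e-operator} depends continuously, in the operator norm, on the two points of $\mathcal S$. It is therefore uniformly bounded from below when both points lie in a small open neighborhood $\mathcal U\subset\mathcal S$ of $(\tau^0,a^0,\sigma^0)$.

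Take two points of $\mathcal U$ with $\tau_j=\tilde\tau_j$ for all $j\notin I$. We apply the lower bound to
\[v=\sigma\wedge\tilde\sigma=\sigma\wedge(\tilde\sigma-\sigma),\qquad\theta=(\tau_j-\tilde\tau_j)_{j\in I}.\]
By \eqref{e-pair}, the first component of the image is zero. We get
\begin{equation}\label{e-lipschitz}
\sum_{j\in I}|\tau_j-\tilde\tau_j|\leq C\sum_{i=1}^d|v(p_i)|\leq C\sum_{i=1}^d|\sigma(p_i)-\tilde\sigma(p_i)|.
\end{equation}
Note that $a$ and $\tilde a$ do not appear in this estimate.

\smallskip
\noindent\emph{Step 4. Conclusion.} Let $\mathcal B\subset\mathcal T$ be the projection of $\mathcal U$. It is a continuous image of a Polish space, hence measurable by Lusin's theorem on analytic sets. Fix the coordinates $\tau_j$, $j\notin I$. By \eqref{e-lipschitz}, the corresponding slice of $\mathcal B$ is the image of a subset of
\[\bigoplus_{i=1}^d(V\otimes L)_{p_i}\cong\C^{d\dim V}\]
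under a Lipschitz map. Since $I$ has more than $d\dim V$ elements, the slice has Lebesgue measure zero in $\C^I$. By Fubini's theorem, $\mathcal B$ has measure zero.
\end{proof}

\subsection{The Kodaira embedding problem}

\begin{proof}[Proof of Theorem~\ref{t-kodaira}]
Let $X$ be as in Example~\ref{ex-circle} and let $r=\max(n,2)$. Embed $X$ real analytically into a Euclidean space, and choose finitely many real analytic sections which generate
\[(T^{*0,1}X\otimes T^{1,0}X)\oplus(T^{*0,1}X\otimes\End\C^r).\]
Their products with the monomials have dense span in the $\cC^\infty$ topology, and they all extend to one compact neighborhood of $X$ in a complexification. Multiplying them by small nonzero constants, we get a sequence $(\mu_j,A_j)$ which satisfies \eqref{e-sum} and is normally summable on this neighborhood. Then all $\mu_\tau$ and $A_\tau$ are real analytic. Fix $\tau$ for which \eqref{e-gen1} and \eqref{e-gen2} hold. By Proposition~\ref{p-DK}, $N$ is a positive CR line bundle over $X_\tau$. For $n=1$, we take $Y=X_\tau$.

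For $n\geq2$, let $\pi:Y\to X_\tau$ be the bundle of lines in $E^*_\tau$. It is a compact real analytic Levi-flat CR manifold of dimension $2n+1$. The CR line bundle $\mathcal O(1)$ is positive on the fibers, so $\mathcal O(1)\otimes\pi^*N^p$ is positive for large $p$.

Let $\tilde L$ be a CR line bundle over $Y$ and let $m$ be its degree on the fibers. Then $\tilde L\otimes\mathcal O(-m)$ is trivial on each fiber. Over a small foliated chart $O$ we have $Y=O\times\PP^{n-1}$. Choose $o\in\PP^{n-1}$ and a CR frame of $\tilde L\otimes\mathcal O(-m)$ along $O\times\{o\}$. It extends uniquely to a frame $e$ which is holomorphic on each fiber. This frame is smooth, because the kernels of a smooth family of elliptic operators form a smooth bundle when their dimension is constant. The section $(\dbar_be)(\frac{\pa}{\pa\ol z})$ is holomorphic on the fibers and vanishes on $O\times\{o\}$, so it is zero. Thus $e$ is CR. The quotient of two such frames is a CR function on the base. Hence $\tilde L=\mathcal O(m)\otimes\pi^*L$ for a CR line bundle $L$ over $X_\tau$.

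It follows that $H^0_b(Y,\tilde L)=0$ for $m<0$, and
\[H^0_b(Y,\tilde L)=H^0_b(X_\tau,S^mE_\tau\otimes L),\ \ \mbox{for $m\geq0$}.\]
By \eqref{e-gen1} and \eqref{e-gen2}, this space has dimension at most one.

Finally, the embeddings of class $\cC^\ell$ are given by the theorem of Ohsawa and Sibony~\cite{OS00} recalled in Section~\ref{sec:intro}. If $f$ is a smooth CR map from $Y$ to a projective space, its homogeneous coordinates are smooth CR sections of $f^*\mathcal O(1)$. They are proportional to one another, so $f$ is constant.
\end{proof}

\end{document}
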